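\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\title{{\large \textbf{Amenable actions of amalgams from a colouring\\ of the Bass--Serre tree}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moon's theorem that a double of $\F_2$ over a cyclic subgroup, and each of its finite index subgroups, has a faithful, transitive and amenable action. The action is explicit: we colour the edges of the Bass--Serre tree by integers, delete one colour, and take the orbit of a connected component. The same proof covers all amalgams of two non-abelian free groups of finite rank over a cyclic subgroup.
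\end{abstract}
\pagestyle{headings}

\section{Introduction}

A \textit{mean} on a set $X$ is a finitely additive probability measure defined on all subsets of $X$. A group action on $X$ is called \textit{amenable} when it preserves a mean.

\smallskip

This notion originates with von Neumann \cite{vN}. Greenleaf \cite{Green} asked to what extent such an action forces the group itself to be amenable, and van Douwen \cite{van} showed that the free group $\F_2$ has an amenable action which is both faithful and transitive. Other such actions of free groups were found by Grigorchuk and Nekrashevych \cite{GrNe}. Glasner and Monod \cite{GlMo} introduced the class $\mathcal{A}$ of countable groups having a faithful, transitive and amenable action, and determined which free products lie in it. Fima \cite{Fima} studied groups acting on trees with finite edge stabilizers.

The purpose of this note is to give a simple proof of the following two results of Moon \cite{Moon1} (see Theorem \ref{main}).

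\bigskip

\noindent \textbf{Theorem.} For every word $c\in\F_2$, the double $\F_2\ast_{\langle c\rangle}\F_2$ is in $\mathcal{A}$.

\bigskip

\noindent \textbf{Theorem.} Every finite index subgroup of $\F_2\ast_{\langle c\rangle}\F_2$ is in $\mathcal{A}$.

\bigskip

As in \cite{Moon1}, one action serves for all the finite index subgroups at once. We also recover, with no additional work, the extension to cyclic amalgams $\F_r\ast_{\Z}\F_s$ obtained in \cite{Moon2}.

The proofs in \cite{Moon1,Moon2} apply Baire's theorem twice, first to build actions of the factors and then to glue them, and they require a combinatorial study of the fixed points of $c$. Azuelos and Gaboriau \cite[Section 8]{AzGa} proved more generally that a finite graph of free groups with cyclic edge groups and a non-cyclic vertex group has its fundamental group in $\mathcal{A}$. They deduce this from a topological transitivity theorem for the conjugation action on the space of subgroups. A shorter route, followed in \cite{Moon3} for surface groups and for doubles of amenable groups, is to find a co-amenable subgroup which is free or has a free group as a free factor. That route takes as input the theorem of van Douwen or that of Glasner and Monod, together with the structure theory of subgroups and the transitivity of co-amenability.

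Our proof uses none of these tools, and it does not assume that any non-amenable group is in $\mathcal{A}$. We colour the edges of the Bass--Serre tree by integers, and let $T_n$ be the largest subtree which contains the base vertex and avoids the colour $n$. The first factor shifts the sequence $(T_n)_{n\in\Z}$, and the second factor fixes all but three of its terms. Hence the orbit of $T_0$ inherits an invariant mean from $\Z$. The action on this orbit is faithful because the $T_n$ meet only in the base vertex.

Some of the ingredients have appeared before. Moon \cite{Moon1,Moon2} already looks for F\o lner sets inside a copy of $\Z$, and in \cite{Moon2} one generator, of exponent sum zero in $c$, translates this copy while the others fix long intervals of it. Our mean is close to the one that Monod and Popa \cite{MoPo} construct for ascending HNN-extensions. Passing to the components of a tree after removing a set of edges is the usual collapsing operation of Bass--Serre theory. What we add is the observation that these components give faithfulness directly, so that no generic choice is needed.

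\section{Bass--Serre trees}

Let $\Gamma=G\ast_A H$ be an amalgamated free product. Let $T$ be the graph with vertex set $\Gamma/G\sqcup\Gamma/H$ and edge set $\Gamma/A$, in which the edge $\gamma A$ joins $\gamma G$ to $\gamma H$. The group $\Gamma$ acts on $T$ by left multiplication. The only fact we need about amalgams, besides their universal property, is the geometric form of the normal form theorem \cite[Chapter I, \S 4.1]{Serre}:

\begin{thm}\label{tree}
The graph $T$ is a tree.
\end{thm}

We write $v$ for the vertex $G$. It is fixed by every $g\in G$. For $h\in H$, the edges $A$ and $hA$ share the vertex $H$ and connect $v$ to $hv$. If $h\notin A$, they form the geodesic from $v$ to $hv$.

\section{Construction of the action}\label{construction}

Let $\Gamma=G\ast_A H$ be countable, and suppose that we are given epimorphisms
$$
\varphi:G\rightarrow\Z \qquad\textrm{and}\qquad \psi:H\rightarrow\Z/2\Z
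$$
which vanish on $A$. Let $g\in G$ act on $\Z$ by $g\cdot n=n+\varphi(g)$. Let $h\in H$ act on $\Z$ as the transposition $(1\;2)$ if $\psi(h)\neq 0$, and trivially otherwise. Both actions are trivial on $A$, so they define an action of $\Gamma$ on $\Z$.

Give the edge $\gamma A$ of $T$ the \textit{colour} $\gamma\cdot 0\in\Z$. For $n\in\Z$, delete from $T$ the edges of colour $n$, keeping all vertices, and let $T_n$ be the connected component of $v$ in the remaining forest. Set
$$
X=\{\gamma T_0 \mid \gamma\in\Gamma\}.
$$
This is a countable set of subtrees of $T$, on which $\Gamma$ acts transitively.

\begin{prop}\label{rule}
We have $gT_n=T_{g\cdot n}$ for all $g\in G$ and $n\in\Z$, and $hT_n=T_{h\cdot n}$ for all $h\in H$ and $n\neq 0$. In particular, every $T_n$ belongs to $X$, and $H$ fixes $T_n$ for $n\notin\{0,1,2\}$.
\end{prop}

\begin{prop}\label{amenable}
The action of $\Gamma$ on $X$ is amenable.
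\end{prop}

\begin{prop}\label{faithful}
The kernel of the action of $\Gamma$ on $X$ is contained in $A$.
\end{prop}

\begin{prop}\label{transitive}
Every finite index subgroup of $\Gamma$ is transitive on $X$.
\end{prop}

Faithfulness and amenability of an action pass to subgroups, and an infinite group cannot act faithfully on a finite set. The propositions therefore give:

\begin{cor}\label{general}
Suppose in addition that $A$ contains no non-trivial normal subgroup of $\Gamma$. Then $X$ is infinite, and every finite index subgroup of $\Gamma$ acts faithfully, transitively and amenably on $X$.
\end{cor}

\subsection{Proof of Proposition \ref{rule}}

An element $\gamma\in\Gamma$ maps the edges of colour $n$ onto the edges of colour $\gamma\cdot n$. So $\gamma T_n$ is the component of $\gamma v$ once the edges of colour $\gamma\cdot n$ are deleted. Consequently $\gamma T_n=T_{\gamma\cdot n}$ whenever $v$ and $\gamma v$ are connected by a path avoiding the colour $\gamma\cdot n$.

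For $g\in G$ this holds because $gv=v$. For $h\in H$, the vertices $v$ and $hv$ are connected by the edges $A$ and $hA$. Since $H$ fixes $0$, both edges have colour $0$, whereas $h\cdot n\neq 0$ for $n\neq 0$. Finally, all the $T_n$ lie in the $G$-orbit of $T_0$ because $\varphi$ is onto. \hfill$\square$

\subsection{Proof of Proposition \ref{amenable}}

Let $m$ be a translation invariant mean on $\Z$. It vanishes on finite sets. For $S\subset X$ put
$$
I(S)=\{n\in\Z\mid T_n\in S\},\qquad \mu(S)=m(I(S)).
$$
Then $\mu$ is a mean on $X$. By Proposition \ref{rule}, we have $I(gS)=I(S)+\varphi(g)$ for $g\in G$, and $I(hS)\vartriangle I(S)\subset\{0,1,2\}$ for $h\in H$. Thus $\mu$ is invariant under $G$ and $H$, which generate $\Gamma$. \hfill$\square$

\subsection{Proof of Proposition \ref{faithful}}

Let $u\neq v$ be a vertex, and let $n$ be the colour of an edge on the geodesic from $v$ to $u$. Since $T$ is a tree, $u\notin T_n$. Hence $v$ is the only vertex common to all the $T_n$.

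The kernel $N$ of the action preserves each subtree $T_n$, so it fixes $v$. Choose $h\in H\setminus A$. Being normal, $N$ also fixes $hv$. It therefore fixes the first edge $A$ of the geodesic from $v$ to $hv$, which means that $N\subset A$. \hfill$\square$

\subsection{Proof of Proposition \ref{transitive}}

It suffices to treat a normal subgroup $K$ of finite index $k$. Then $\Gamma$ permutes the $K$-orbits in $X$. Let $O_n$ be the $K$-orbit of $T_n$, and choose $t\in G$ with $\varphi(t)=1$. We have $tO_n=O_{n+1}$ and $t^k\in K$, so the sequence $(O_n)$ is periodic. As $H$ fixes $O_n$ for all $n\geq 3$, it fixes every $O_n$.

Taking $h\in H$ with $\psi(h)\neq 0$, we get $O_1=hO_1=O_2$. Applying powers of $t$, we see that all the $O_n$ are equal. This $K$-orbit is then invariant under both $G$ and $H$, so it is the whole of $X$. \hfill$\square$

\begin{rem}
The transposition $(1\;2)$ is there only for Proposition \ref{transitive}. To prove that $\Gamma$ itself is in $\mathcal{A}$, one may let $H$ act trivially on $\Z$, and replace the existence of $\psi$ by the assumption $H\neq A$.
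\end{rem}

\section{The case of $\F_2\ast_{\Z}\F_2$}

It remains to check the hypotheses of Section \ref{construction}.

\begin{lem}\label{free}
Let $r\geq 2$ and let $A$ be a cyclic subgroup of $\F_r$. Then
\begin{enumerate}
\item[(1)] some epimorphism $\F_r\rightarrow\Z$ vanishes on $A$;
\item[(2)] $A$ contains no non-trivial normal subgroup of $\F_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quotient of the abelianization $\Z^r$ by the image of $A$ is an infinite finitely generated abelian group, so it maps onto $\Z$.

(2) Suppose that $\langle w\rangle$ is normal in $\F_r$, with $w\neq 1$. Every element of $\F_r$ conjugates $w$ to $w^{\pm1}$, so every square commutes with $w$. This is impossible: the centralizer of $w$ is cyclic, while the squares of two distinct basis elements do not commute.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma=\F_r\ast_A\F_s$, where $r,s\geq 2$ and $A$ is cyclic; for instance, $\Gamma=\F_2\ast_{\langle c\rangle}\F_2$ for an arbitrary word $c$. Then $\Gamma$ has an action on an infinite countable set whose restriction to every finite index subgroup, including $\Gamma$ itself, is faithful, transitive and amenable.
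\end{thm}

\begin{proof}
Lemma \ref{free}(1) provides $\varphi$ on the first factor and, after reduction modulo $2$, $\psi$ on the second. A normal subgroup of $\Gamma$ contained in $A$ is normal in $\F_r$, hence trivial by Lemma \ref{free}(2). So Corollary \ref{general} applies.
\end{proof}

\section{Applications}

The fundamental group $\Gamma_g$ of a closed oriented surface of genus $g\geq 2$ is the amalgam of the free groups $\langle a_1,b_1\rangle$ and $\langle a_2,b_2,\dots,a_g,b_g\rangle$ in which $[a_1,b_1]^{-1}$ is identified with $[a_2,b_2]\cdots[a_g,b_g]$. Theorem \ref{main} thus yields another result of \cite{Moon1}:

\begin{thm}\label{surface}
For every $g\geq 2$, the surface group $\Gamma_g$ is in $\mathcal{A}$.
\end{thm}

\begin{ex}
\textbf{Surface bundles over $\mathbb{S}^1$.} A subgroup $\Lambda$ of a countable group $\Pi$ is \textit{co-amenable} if $\Pi$ acts amenably on $\Pi/\Lambda$. In that case $\Lambda\in\mathcal{A}$ implies $\Pi\in\mathcal{A}$ \cite[Proposition 1.7]{GlMo}. The fundamental group of a bundle over the circle with fibre a closed oriented surface of genus $g\geq 2$ contains $\Gamma_g$ as a normal subgroup with quotient $\Z$. As observed in \cite{Moon1}, it is therefore in $\mathcal{A}$, and so is any group containing it with finite index.
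\end{ex}

\begin{ex}
\textbf{Free groups.} Corollary \ref{general} applies to $G=\Z$, $H=\F_{r-1}$ and $A=\{1\}$. So the construction also reproves that $\F_r\in\mathcal{A}$ for all $r\geq 2$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AzGa}
P.~Azuelos and D.~Gaboriau, \emph{Perfect kernel and dynamics: from Bass--Serre theory to hyperbolic groups}, arXiv:2308.05954.

\bibitem{van}
E.~K. van Douwen, \emph{Measures invariant under actions of $F_2$}, Topology Appl. \textbf{34} (1990), 53--68.

\bibitem{Fima}
P.~Fima, \emph{Amenable, transitive and faithful actions of groups acting on trees}, Ann. Inst. Fourier \textbf{64} (2014), 1--17.

\bibitem{GlMo}
Y.~Glasner and N.~Monod, \emph{Amenable actions, free products and a fixed point property}, Bull. Lond. Math. Soc. \textbf{39} (2007), 138--150.

\bibitem{Green}
F.~P. Greenleaf, \emph{Invariant means on topological groups and their applications}, Van Nostrand, New York, 1969.

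\bibitem{GrNe}
R.~Grigorchuk and V.~Nekrashevych, \emph{Amenable actions of nonamenable groups}, Zap. Nauchn. Sem. POMI \textbf{326} (2005), 85--96.

\bibitem{MoPo}
N.~Monod and S.~Popa, \emph{On co-amenability for groups and von Neumann algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{25} (2003), 82--87.

\bibitem{Moon1}
S.~Moon, \emph{Amenable actions of amalgamated free products}, Groups Geom. Dyn. \textbf{4} (2010), 309--332; arXiv:0810.2456.

\bibitem{Moon2}
S.~Moon, \emph{Amenable actions of amalgamated free products of free groups over a cyclic subgroup and generic property}, Ann. Math. Blaise Pascal \textbf{18} (2011), 211--229.

\bibitem{Moon3}
S.~Moon, \emph{Permanent properties of amenable, transitive and faithful actions}, arXiv:1003.3998.

\bibitem{vN}
J.~von Neumann, \emph{Zur allgemeinen Theorie des Masses}, Fund. Math. \textbf{13} (1929), 73--116.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

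\end{thebibliography}

\end{document}
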